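\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tile}{\operatorname{Tile}}
\newcommand{\Lift}{\operatorname{Lift}}

\title{Breaking the Quadratic Space Barrier for Context-Free Parsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The classical polynomial-time parsers for general context-free grammars keep a table of quadratic size. We show that this table can be avoided. For every fixed grammar and every $\varepsilon>0$, there is a $\delta>0$ such that a read-only string of length $n$ can be recognized and parsed deterministically in $O(n^{\omega+\varepsilon})$ time with $O(n^2/2^{\delta\sqrt{\log n}})$ bits of working space, where $\omega$ is the exponent of matrix multiplication. For unambiguous grammars, $O(n^{5/2})$ time and $O(n^{3/2}\log n)$ bits suffice. The first algorithm recomputes blocks of the table recursively, and the second stores only small piles of table entries. Both adapt ideas from the longest increasing subsequence algorithm of Matsumoto and Kiyomi.
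\end{abstract}

\section{Introduction}
Fix a context-free grammar. The \emph{recognition} problem asks whether it generates a given string $w$ of length $n$, and the \emph{parsing} problem asks for a parse tree of $w$. The Cocke--Younger--Kasami (CYK) algorithm~\cite{younger} solves both in $O(n^3)$ time by tabulating the nonterminals that generate each substring. Earley's algorithm~\cite{earley} takes $O(n^2)$ time when the grammar is unambiguous. Valiant's algorithm~\cite{valiant} takes $O(n^{\omega+\varepsilon})$ time for every grammar. All three keep $\Theta(n^2)$ table entries in the worst case. We ask whether a polynomial-time parser needs that much memory.

Without a time bound it does not. Lewis, Stearns, and Hartmanis~\cite{lsh} recognize every context-free language in $O(\log^2 n)$ bits, but their algorithm takes $n^{O(\log n)}$ time. Polynomial time and small space can be achieved together for some subclasses. Cook~\cite{cook} achieves polynomial time and $O(\log^2n)$ bits for deterministic context-free languages. For linear grammars, dynamic programming needs only a constant number of diagonals of the table at a time.

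The memory of several other dynamic programs has been reduced at polynomial cost. Barnes, Buss, Ruzzo, and Schieber~\cite{bbrs} decide directed $s$-$t$ connectivity in $n/2^{\Theta(\sqrt{\log n})}$ space. Kiyomi, Horiyama, and Otachi~\cite{lcs} obtain a similar saving for longest common subsequence. For longest increasing subsequence (LIS), Kiyomi et al.~\cite{lis} reach $O(\sqrt n\log n)$ bits by storing only small piles of patience sorting. Matsumoto and Kiyomi~\cite{mk} recently went below $\sqrt n$ bits by combining small piles with a recursion on blocks. These problems are all path problems. A step of a parser joins \emph{two} previously computed entries, so these algorithms do not apply to it directly.

Song~\cite[Section 5]{song} states the question of efficient context-free recognition in $o(n^2)$ space. That paper obtains $O(n^2/\log n)$ space from a Four-Russians encoding of the Boolean table. To our knowledge, no polynomial-time algorithm was known to save more than this logarithmic factor, whether space is counted in bits or in words, even for unambiguous grammars.

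\paragraph{Our results.}
For every grammar and all fixed $c>0$ and $\tau>\omega$, we give a parser that takes $n^{\tau+6c^2+o(1)}$ time and
\[
O\bigl(n^2/2^{c\sqrt{\log n}}\bigr)
\]
bits. The saving exceeds every polylogarithmic factor, and the time exponent can be made arbitrarily close to Valiant's. With $\tau=3$, the same bounds hold for general dynamic programs over intervals, including minimum-cost parsing, optimal binary search trees, and basic RNA folding. For this general class, a saving of $2^{g(n)\sqrt{\log n}}$ with $g(n)\to\infty$ would improve the bound of Barnes et al.\ on bounded-degree graphs.

For unambiguous grammars we reduce the exponent of the space bound. For every integer $h$ with $\sqrt n\le h\le n$, we give a parser that takes $O(n^3/h)$ time and $O(nh)$ words. The case $h=n$ matches Earley's bounds.

\paragraph{Technical overview.}
We take two principles from~\cite{mk}. The first is to request a whole block of values in each recursive call, and to assemble the answer from contributions computed one at a time. We cut the parsing table into $k\times k$ square tiles. A direct recursion on tiles has depth about $k$. Balancing the parse tree as in~\cite{lsh,ruzzo} gives depth about $\log n$. With a branching factor polynomial in $k$, neither depth is small enough.

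We therefore separate the derivation steps that stay in one tile. Such a step attaches an entry from a diagonal tile, and diagonal tiles can be computed directly. All these steps together form one additive map on the tile. What remains is a tile-valued circuit whose size and degree depend only on $k$. We apply the depth-reduction identities of Valiant, Skyum, Berkowitz, and Rackoff~\cite{vsbr} to this circuit. The recursion then has depth $O(\log k)$ and $k^{O(\log k)}$ nodes, which permits $k=2^{\Theta(\sqrt{\log n})}$.

The second principle, which originates in~\cite{lis}, is to find small piles by a disjointness argument and to restart the computation from them. At each input position, a binary rule has a pile of possible left children and a pile of possible right children. Unambiguity makes the Cartesian products of these pairs of piles disjoint. Hence the smaller piles have total size $O(n^{3/2})$. Once they are stored, every derivation step has one child in memory, and the table can be enumerated by traversing a forest.

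\begin{theorem}[Main theorem]\label{thm:main}
Fix a context-free grammar $G$ in Chomsky normal form. Given a read-only string of length $n$, one can deterministically decide whether $G$ generates it, and output a parse tree if so, within the following bounds.
\begin{enumerate}
\item For every fixed $\varepsilon>0$ and some constant $\delta>0$: $O(n^{\omega+\varepsilon})$ time and $O(n^2/2^{\delta\sqrt{\log n}})$ bits of working space.
\item If $G$ is unambiguous: $O(n^{5/2})$ time and $O(n^{3/2}\log n)$ bits of working space.
\end{enumerate}
\end{theorem}
Theorems~\ref{thm:general} and~\ref{thm:unamb} give the recognition bounds, and Theorem~\ref{thm:output} extends them to parsing.

\section{Model and notation}
We use a random-access machine with $\Theta(\log n)$-bit words and constant-time arithmetic. The read-only input and the write-only output are not counted as space. Logarithms are binary, $n\ge2$, and $\omega$ is the exponent of matrix multiplication over the rationals.

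The grammar is fixed, and its rules have the forms $A\to BC$ and $A\to a$. Every nonterminal occurs in the derivation of some terminal string from the start symbol $S$. Apart from the empty string, every nonempty context-free language has such a grammar, and the standard conversion preserves unambiguity. An \emph{item} is a triple $(A,i,j)$ with $0\le i<j\le n$. Its \emph{length} is $j-i$. It is \emph{valid} if $A$ generates $w_{i+1}\cdots w_j$.

Our first algorithm works in a more general setting. Let $(V,+,0)$ be a commutative monoid. A map $F$ is \emph{additive} if $F(0)=0$ and $F(x+y)=F(x)+F(y)$. An \emph{interval recurrence} has the form
\begin{equation}\label{eq:rec}
T[i,j]=E[i,j]+\sum_{i<t<j}T[i,t]\circ_{itj}T[t,j]
\qquad(0\le i<j\le n),
\end{equation}
where each product $\circ_{itj}:V\times V\to V$ is additive in each argument. The products need not be associative. We assume that elements of $V$ occupy $O(1)$ words, and that sums, products, and the values $E[i,j]$ are computable in constant time. The task is to compute $T[0,n]$. We usually omit the subscript of $\circ$.

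For recognition, $V$ consists of the sets of nonterminals, addition is union, and
\[
P\circ Q=\{A: A\to BC\text{ is a rule for some }B\in P,\ C\in Q\}.
\]
Put $E[i-1,i]=\{A:A\to w_i\text{ is a rule}\}$, and let the other entries of $E$ be empty. Then $A\in T[i,j]$ exactly when $(A,i,j)$ is valid.

Let $N$ be the least power of two exceeding $n$. Extend the positions to $0,\ldots,N-1$, with all new values of $E$ and all new products equal to zero. Entries with $i\ge j$ are also zero. For intervals $I,J$ of positions, $T_{IJ}$ is the submatrix with rows $I$ and columns $J$. Submatrices are added entrywise and multiplied by $(X\circ Y)[i,j]=\sum_t X[i,t]\circ Y[t,j]$, where $t$ ranges over the shared indices with $i<t<j$.

Fix $\tau>2$ such that two $s\times s$ submatrices can be multiplied in $O(s^\tau)$ time and $O(s^2)$ words. The value $\tau=3$ always works. For recognition, every $\tau>\omega$ works. Indeed, a product amounts to one Boolean matrix product per rule. Each can be computed by a recursive bilinear algorithm modulo an $O(\log n)$-bit prime that exceeds $N$ and the denominators of the algorithm's constants. Running the recursive calls one after another uses $O(s^2)$ words.

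\section{The earlier quadratic-space algorithm}
We need a version of Valiant's algorithm~\cite{valiant} that accepts an arbitrary starting matrix. We include the proof to make its space bound explicit.

Let $I$ and $J$ be intervals of positions, with $I$ entirely to the left of $J$. For an $I\times J$ matrix $Y$, define its \emph{closure} $\Cl_{IJ}(Y)$ as the solution $X$ of
\begin{equation}\label{eq:cl}
X=Y+T_{II}\circ X+X\circ T_{JJ}.
\end{equation}
This equation expresses $X[i,j]$ through entries of $X$ with smaller $j-i$, so it has exactly one solution. The sum of the solutions for $Y$ and $Y'$ solves the equation for $Y+Y'$, and zero solves it for $Y=0$. Thus $\Cl_{IJ}$ is additive.

\begin{lemma}[after Valiant~\cite{valiant}]\label{lem:local}
Let $|I|=|J|=s$ be a power of two. The matrix $T_{II}$, and the matrix $\Cl_{IJ}(Y)$ for a given $Y$, are computable in $O(s^\tau)$ time and $O(s^2)$ words.
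\end{lemma}
\begin{proof}
First suppose that $T_{II}$ and $T_{JJ}$ are stored. For $s=1$, the closure is $Y$. Otherwise split $I$ into halves $I_1,I_2$ and $J$ into halves $J_1,J_2$, from left to right. By~\eqref{eq:cl}, the quarters of $X$ can be computed in the order
\begin{align*}
X_{21}&=\Cl_{I_2J_1}(Y_{21}),\\
X_{11}&=\Cl_{I_1J_1}(Y_{11}+T_{I_1I_2}\circ X_{21}),\\
X_{22}&=\Cl_{I_2J_2}(Y_{22}+X_{21}\circ T_{J_1J_2}),\\
X_{12}&=\Cl_{I_1J_2}(Y_{12}+T_{I_1I_2}\circ X_{22}+X_{11}\circ T_{J_1J_2}).
\end{align*}
The time satisfies $C(s)=4C(s/2)+O(s^\tau)$, so it is $O(s^\tau)$.

To obtain $T_{II}$, compute $T_{I_1I_1}$ and $T_{I_2I_2}$ recursively. No position lies between the two halves, so $T_{I_1I_2}=\Cl_{I_1I_2}(E_{I_1I_2})$. This also takes $O(s^\tau)$ time, and $T_{JJ}$ is obtained in the same way. In both recursions the space per level decreases geometrically.
\end{proof}

\paragraph{Where the quadratic space arises.}
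Applying the lemma to all $N$ positions solves the recurrence, but it stores the whole table. In the four formulas above, later quarters use earlier ones as operands, so a completed quarter cannot simply be discarded. We will apply the lemma only with $s$ much smaller than $n$.

\section{Combining blocks of the parsing table}\label{sec:blocks}
Let $k$ be a power of two with $2\le k\le N$, and put $s=N/k$. Split the positions into consecutive blocks $I_0,\ldots,I_{k-1}$ of size $s$. The \emph{tile} $T_{pq}$ is $T_{I_pI_q}$, and we abbreviate $E_{pq}$ and $\Cl_{pq}$ likewise.

A \emph{segment} is an interval $\gamma=[p,q]$ of block indices with $p<q$. Its \emph{width} is $|\gamma|=q-p$. We also use $\gamma$ as a subscript in place of $pq$, and call an $I_p\times I_q$ matrix a \emph{$\gamma$-matrix}. Group the terms of~\eqref{eq:rec} by the block containing $t$. The blocks $I_p$ and $I_q$ give the last two terms of~\eqref{eq:cl}, and therefore
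\begin{equation}\label{eq:tile}
T_\gamma=\Cl_\gamma\Bigl(E_\gamma+\sum_{p<r<q}T_{pr}\circ T_{rq}\Bigr).
\end{equation}

For $p<r<q$, call $[p,r]$ and $[r,q]$ \emph{parts} of $\gamma=[p,q]$, each the \emph{sibling} of the other. Write $\eta\prec\gamma$ if $\eta$ is a part of $\gamma$. Define the \emph{step maps}
\[
\Psi_{\gamma,[p,r]}(X)=\Cl_\gamma(X\circ T_{rq}),\qquad
\Psi_{\gamma,[r,q]}(X)=\Cl_\gamma(T_{pr}\circ X).
\]
For segments $\beta\subseteq\alpha$ and a $\beta$-matrix $X$, define the \emph{lift}
\[
\Phi_{\alpha,\beta}(X)=
\sum_{\beta=\gamma_0\prec\gamma_1\prec\cdots\prec\gamma_d=\alpha}
\Psi_{\gamma_d,\gamma_{d-1}}\bigl(\cdots\Psi_{\gamma_1,\gamma_0}(X)\cdots\bigr).
\]
The sum ranges over chains of all lengths, and $\Phi_{\alpha,\alpha}$ is the identity. Step maps and lifts are additive. The next lemma is the analogue for tiles of the two identities used in~\cite{vsbr}.

\begin{lemma}\label{lem:block}
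Let $\alpha$ be a segment.
\begin{enumerate}
\item If $\beta\subseteq\alpha$ and $|\beta|\le m<|\alpha|$, then every $\beta$-matrix $X$ satisfies
\[
\Phi_{\alpha,\beta}(X)=
\sum_{\substack{\beta\subseteq\eta\prec\gamma\subseteq\alpha\\ |\eta|\le m<|\gamma|}}
\Phi_{\alpha,\gamma}\bigl(\Psi_{\gamma,\eta}(\Phi_{\eta,\beta}(X))\bigr).
\]
\item Let $m=\lfloor|\alpha|/2\rfloor$. Then
\[
T_\alpha=\sum_{\substack{\gamma\subseteq\alpha\\|\gamma|>m}}\Phi_{\alpha,\gamma}(U_\gamma),
\quad\text{where}\quad
U_{[p,q]}=\Cl_{pq}\Bigl(E_{pq}+\sum_{\substack{p<r<q\\ r-p\le m,\ q-r\le m}}T_{pr}\circ T_{rq}\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Widths strictly increase along a chain. A chain from $\beta$ to $\alpha$ therefore has exactly one step $\eta\prec\gamma$ with $|\eta|\le m<|\gamma|$. The chains containing a given such step correspond bijectively to pairs of a chain from $\beta$ to $\eta$ and a chain from $\gamma$ to $\alpha$. By additivity, their contributions sum to the displayed term. This proves the first identity.

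For the second, call a segment $\gamma\subseteq\alpha$ \emph{wide} if $|\gamma|>m$. Two siblings inside $\alpha$ cannot both be wide, since $2(m+1)>|\alpha|$. Consider~\eqref{eq:tile} for a wide $\gamma$. The term $E_\gamma$ and the splits with no wide part together contribute $U_\gamma$. The other splits correspond bijectively to the wide parts of $\gamma$. As $\Cl_\gamma$ is additive,
\[
T_\gamma=U_\gamma+\sum_{\eta\prec\gamma,\ \eta\text{ wide}}\Psi_{\gamma,\eta}(T_\eta).
\]
We claim that $T_\gamma=\sum_\beta\Phi_{\gamma,\beta}(U_\beta)$, where $\beta$ ranges over the wide segments contained in $\gamma$. Use induction on the width, and substitute the claim for each $T_\eta$. A chain starting at a wide segment contains only wide segments. Hence every nontrivial chain from a wide $\beta$ to $\gamma$ appears exactly once, under its last step. The term $U_\gamma$ accounts for the trivial chain. Taking $\gamma=\alpha$ completes the proof.
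\end{proof}

\paragraph{Example.}
Consider recognition with $k=4$ and $\alpha=[0,3]$, so that $m=1$. The wide segments are $[0,2]$, $[1,3]$, and $[0,3]$. The matrix $E$ vanishes on all three, and $U_{[0,3]}=0$. The second identity reads
\[
T_{03}=\Cl_{03}\bigl(\Cl_{02}(T_{01}\circ T_{12})\circ T_{23}\bigr)
+\Cl_{03}\bigl(T_{01}\circ\Cl_{13}(T_{12}\circ T_{23})\bigr).
\]
The parse trees represented here may have height $\Theta(n)$, yet the number of tile operations does not depend on $n$.

\section{Recursive tile queries}\label{sec:queries}
The query $\Tile(\alpha)$ returns $T_\alpha$, and $\Lift(\alpha,\beta,X)$ returns $\Phi_{\alpha,\beta}(X)$. Each evaluates one identity of Lemma~\ref{lem:block}, reusing the same memory for successive terms. Every closure is computed by Lemma~\ref{lem:local}, which recomputes the two diagonal tiles that it needs.
\begin{quote}\small
\textbf{Procedure} $\Tile(\alpha)$\\
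\hspace*{1em}$R\gets0$; $m\gets\lfloor|\alpha|/2\rfloor$.\\
\hspace*{1em}\textbf{for each} $\gamma=[p,q]\subseteq\alpha$ with $|\gamma|>m$:\\
\hspace*{2em}$Y\gets E_\gamma$.\\
\hspace*{2em}\textbf{for each} $r$ with $p<r<q$, $r-p\le m$, and $q-r\le m$:\\
\hspace*{3em}$Y\gets Y+\Tile([p,r])\circ\Tile([r,q])$.\\
\hspace*{2em}$R\gets R+\Lift(\alpha,\gamma,\Cl_\gamma(Y))$.\\
\hspace*{1em}Return $R$.

\medskip
\textbf{Procedure} $\Lift(\alpha,\beta,X)$\\
\hspace*{1em}If $\alpha=\beta$, return $X$.\\
\hspace*{1em}$R\gets0$; $m\gets|\beta|+\lfloor(|\alpha|-|\beta|)/2\rfloor$.\\
\hspace*{1em}\textbf{for each} $\eta,\gamma$ with $\beta\subseteq\eta\prec\gamma\subseteq\alpha$ and $|\eta|\le m<|\gamma|$:\\
\hspace*{2em}$Y\gets\Lift(\eta,\beta,X)$.\\
\hspace*{2em}$Z\gets\Tile(\text{the sibling of }\eta\text{ in }\gamma)$.\\
\hspace*{2em}$Y'\gets\Psi_{\gamma,\eta}(Y)$, computed from $Y$ and $Z$.\\
\hspace*{2em}$R\gets R+\Lift(\alpha,\gamma,Y')$.\\
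\hspace*{1em}Return $R$.
\end{quote}

\begin{lemma}\label{lem:depth}
Both procedures are correct. Each call makes at most $k^3$ recursive calls, and the recursion tree has depth at most $2\log k$.
\end{lemma}
\begin{proof}
Define the \emph{size} of $\Tile(\alpha)$ as $|\alpha|$, and that of $\Lift(\alpha,\beta,X)$ as $|\alpha|-|\beta|$. Consider a call of size $g\ge1$.

If it is a tile query, its tile subqueries have size at most $\lfloor g/2\rfloor$. Its lift subqueries have size at most $g-\lfloor g/2\rfloor-1\le g/2$. If it is a lift query, the two lift subqueries in an iteration satisfy these same two bounds. Its tile subquery has size $|\gamma|-|\eta|\le g$.

Thus the size never increases, and it is at least halved within any two consecutive calls. It starts below $k$, and a query of size zero returns at once. This bounds the depth. Correctness follows from Lemma~\ref{lem:block} by induction on the recursion tree.

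There are at most $k^2/2$ segments and at most $k^3/6$ triples $p<r<q$. A tile query makes at most $k^2/2+k^3/3\le k^3$ calls. A lift query makes three calls for each of at most $k^3/3$ pairs $\eta\prec\gamma$.
\end{proof}

\section{Storing small piles}\label{sec:piles}
In this section the grammar is unambiguous. Every valid item then has exactly one parse tree. Indeed, two trees for the same item could be inserted into one derivation from $S$, giving two parse trees for one string. In particular, a valid item $(A,i,j)$ of length at least two has a unique \emph{decomposition}: a rule $\rho=(A\to BC)$ and a position $t$ such that its \emph{children} $(B,i,t)$ and $(C,t,j)$ are valid.

For such a rule $\rho$, a position $0<t<n$, and a length bound $\ell$, define the left and right \emph{piles}
\begin{align*}
L_\ell(\rho,t)&=\{i:(B,i,t)\text{ is valid and }t-i\le\ell\},\\
R_\ell(\rho,t)&=\{j:(C,t,j)\text{ is valid and }j-t\le\ell\}.
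\end{align*}
The smaller of the two is the \emph{$\ell$-anchor} of $(\rho,t)$, with ties resolved to the left. An anchor is stored as a list, together with a bit giving its side.

\begin{lemma}\label{lem:small}
For every $\ell$, the $\ell$-anchors have total size $O(n^{3/2})$.
\end{lemma}
\begin{proof}
Fix $\rho=(A\to BC)$, and write $L_t$ and $R_t$ for its two piles at $t$. The sets $L_t\times R_t$ are pairwise disjoint, because a pair $(i,j)$ in two of them would give two decompositions of $(A,i,j)$. Hence $\sum_t|L_t||R_t|\le n^2$. By the Cauchy--Schwarz inequality,
\[
\sum_t\min(|L_t|,|R_t|)\le\sum_t\sqrt{|L_t||R_t|}\le\sqrt{n\cdot n^2}.
\]
There are only constantly many rules.
\end{proof}

Fix an integer $h$ with $\sqrt n\le h\le n$. Call $L_h(\rho,t)$ and $R_h(\rho,t)$ the \emph{short piles}. Their total size is $O(nh)$. The next lemma shows that short piles and anchors suffice to resume the computation. Its traversal needs no marks for visited nodes because paths are unique, a device familiar from the study of unambiguous logarithmic space~\cite{bjlr}.

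\begin{lemma}\label{lem:sweep}
Let $\ell\ge h$, and suppose that the short piles and the $\ell$-anchors are stored. Then the valid items of length at most $\ell+h$ can be enumerated, each exactly once and with its decomposition if it has one, in $O(n^2)$ time and $O(n)$ additional words.
\end{lemma}
\begin{proof}
For a valid item of length between $2$ and $\ell+h$, designate one child as its \emph{carrier}. If a child is longer than $\ell$, it is the carrier. The other child is then shorter than $h$, so this choice is unique. Otherwise both children have length at most $\ell$. If the decomposition is $(\rho,t)$, the carrier is then the child on the side opposite to the $\ell$-anchor of $(\rho,t)$.

Draw an arc to each such item from its carrier. Lengths increase along arcs, and each item of length at least two has one incoming arc. The result is a forest of depth less than $n$, whose roots are the valid items of length one.

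We can list the arcs leaving an item $y$ from the stored data. Write $y=(B,i,t)$. If $t<n$, do the following for every rule $\rho=(A\to BC)$.
\begin{itemize}
\item If $t-i>\ell$, scan $R_h(\rho,t)$.
\item If $t-i\le\ell$ and the $\ell$-anchor of $(\rho,t)$ is the right pile, scan that anchor.
\item Otherwise scan nothing.
\end{itemize}
For each scanned $j$ with $j-i\le\ell+h$, report $(A,i,j)$ with decomposition $(\rho,t)$. By the definition of carriers, this lists exactly the items of the forest whose carrier is their left child $y$. The items whose carrier is their right child $y$ are listed symmetrically.

Traverse the forest depth first. A stack frame holds an item, a rule, a side, and a list cursor, so the stack occupies $O(n)$ words. Each scanned list entry, together with the current item and rule, forms the decomposition of a valid item, possibly one longer than $\ell+h$. A decomposition is encountered at most twice, once from each child. There are $O(n^2)$ valid items and each has at most one decomposition, which gives the time bound.
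\end{proof}

We call this enumeration a \emph{sweep}.

\section{Complexity}
\begin{theorem}\label{thm:general}
Let $k$ be a power of two with $2\le k\le N$. Any tile of an interval recurrence, and hence $T[0,n]$, is computable in $O(n^\tau k^{6\log k+1})$ time and $O((n/k)^2\log k)$ words. In particular, for every fixed $c>0$, the recurrence can be solved in $n^{\tau+6c^2+o(1)}$ time and $O(n^2/2^{c\sqrt{\log n}})$ bits.
\end{theorem}
\begin{proof}
Diagonal tiles are covered by Lemma~\ref{lem:local}. For any other tile, run $\Tile$.

\emph{Number of nodes.} By Lemma~\ref{lem:depth}, the recursion tree has at most $2k^{6\log k}$ nodes.

\emph{Time.} Apart from its recursive calls, a node performs $O(k^3)$ sums, products, and closures of $s\times s$ matrices. Each costs $O(s^\tau)$. Since $s=O(n/k)$ and $\tau>2$, the work per node is $O(kn^\tau)$.

\emph{Space.} A frame holds a constant number of $s\times s$ matrices and indices. Products and closures use $O(s^2)$ further words and make no tile or lift queries. There are $O(\log k)$ frames.

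Finally, take $k=2^{\lceil c\sqrt{\log n}\rceil}$, which is admissible for all large $n$. Then $k^{6\log k+1}=n^{6c^2+o(1)}$. The space is $O(n^2(\log n)^{3/2}/2^{2c\sqrt{\log n}})$ bits, which is within the stated bound.
\end{proof}

\paragraph{Corollary.} Every context-free language can be recognized within the first pair of bounds of Theorem~\ref{thm:main}. Take $\tau=\omega+\varepsilon/2$ and $\delta=c$, where $6c^2<\varepsilon/2$. At the other end of the trade-off, $k=N$ recovers the $O(\log^2n)$ bits of~\cite{lsh}.

\begin{theorem}\label{thm:unamb}
For a fixed unambiguous grammar and every integer $h$ with $\sqrt n\le h\le n$, recognition is possible in $O(n^3/h)$ time and $O(nh)$ words.
\end{theorem}
\begin{proof}
\emph{Initialization.} Compute the short piles with a worklist that initially contains the valid items of length one. When an item is removed, consider each rule and side for which it can be a child. Pair it with the entries already in the opposite pile, add the resulting items of length at most $h$ to the worklist, and insert it into its own pile.

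A decomposition is examined only when the later of its two children is removed. By induction on length, every valid item of length at most $h$ enters the worklist exactly once. This takes $O(n^2)$ time and $O(nh)$ words, and it also determines the $h$-anchors.

\emph{Advancing the anchors.} Given the $\ell$-anchors, perform two sweeps. The first counts the members of all piles $L_{\ell+h}(\rho,t)$ and $R_{\ell+h}(\rho,t)$. This needs $O(n)$ counters, and each item affects a constant number of them. The counts identify the $(\ell+h)$-anchors. The second sweep collects their members, after which the old anchors are discarded.

After $O(n/h)$ such stages, $\ell\ge n$. A last sweep then enumerates all valid items, and we accept if $(S,0,n)$ appears.

\emph{Resources.} There are $O(n/h)$ sweeps, each taking $O(n^2)$ time. We store the short piles, at most two generations of anchors, and $O(n)$ further words. By Lemma~\ref{lem:small}, the total is $O(nh+n^{3/2})=O(nh)$ words.
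\end{proof}

\paragraph{Corollary.} Taking $h=\lceil\sqrt n\rceil$ gives $O(n^{5/2})$ time and $O(n^{3/2}\log n)$ bits.

\section{Outputting a parse tree}
A parse tree has $O(n)$ nodes, so it fits in memory. Recomputing the table for each node would, however, multiply the running time by $n$. We avoid this by expanding many nodes together.

\begin{theorem}\label{thm:output}
If $w$ is generated by the grammar, a parse tree can be output in $n^{\tau+6c^2+o(1)}$ time and $O(n^2/2^{c\sqrt{\log n}})$ bits, for every fixed $c>0$. For an unambiguous grammar, it can be output within the bounds of Theorem~\ref{thm:unamb}.
\end{theorem}
\begin{proof}
Maintain a partial tree labeled by valid items, starting from $(S,0,n)$. A node of length one is completed at once by its terminal rule. A longer node is \emph{open} until it is expanded by a rule into two valid children. The open nodes always cover disjoint substrings.

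\emph{General grammars.} Choose $k$ as in Theorem~\ref{thm:general}. A node $(A,i,j)$ belongs to tile $(p,q)$ if $i\in I_p$ and $j\in I_q$. Process the tiles in nonincreasing order of $q-p$.

For a tile with $p<q$, first compute $T_{pp}$, $T_{pq}$, and $T_{qq}$. Test each open node of this tile for a valid split at a position in $I_p\cup I_q$, and expand it if there is one. Its children belong to this tile or to a diagonal tile. New open nodes of this tile are tested in the same way.

Every node of the tile that remains open is valid, so it has a valid split in some $I_r$ with $p<r<q$. For each such $r$ in turn, compute $T_{pr}$ and $T_{rq}$ and expand the nodes that split in $I_r$. Their children belong to tiles that are processed later. At the end, the nodes of each diagonal tile are expanded completely using that tile alone.

We compute $O(k^3)$ tiles and keep a constant number of them at a time. Each node is tested against each split position at most once. The work outside the tile queries is therefore $O(n^2+nk^3)$. Since $k^3=n^{o(1)}$, the bounds follow.

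\emph{Unambiguous grammars.} Keep the short piles and the final anchors of Theorem~\ref{thm:unamb}, so that a sweep enumerates all valid items. Proceed in rounds. Say that an item is \emph{near} an open node if its substring lies inside that node's substring and is at most $h$ symbols shorter. Nearness can be tested in constant time, using an array that gives the open node covering each input symbol.

In each round, perform one sweep and record the decompositions of all near items. Such an item is determined by its nonterminal, its left end, and the difference in length. A table of $O(nh)$ words therefore suffices. Then expand nodes for as long as their decompositions are in the table.

Each node that is now open is more than $h$ symbols shorter than its ancestor that was open at the start of the round. Hence $O(n/h)$ rounds complete the tree, and each takes $O(n^2)$ time.
\end{proof}

\section{Consequences and limitations}
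Theorem~\ref{thm:general} uses only additivity. Take $V=\{0,\ldots,W,\infty\}$ with minimum as its addition, where $W$ is polynomial in $n$. Let $x\circ_{itj}y$ be the ordinary sum of $x$, $y$, and a nonnegative integer cost depending on $(i,t,j)$, replaced by $\infty$ if it exceeds $W$. This covers optimal binary search trees~\cite{knuth} and triangulation of a convex polygon with given triangle costs, for polynomially bounded integer weights. Vectors of such values, indexed by nonterminals, cover minimum-cost parsing and thus RNA folding by base-pair maximization~\cite{nussinov}. Since Lemma~\ref{lem:block} does not require idempotent addition, we can also count parse trees modulo a word-sized integer. All these values are computable in $O(n^{3+\varepsilon})$ time and $O(n^2/2^{\delta\sqrt{\log n}})$ bits.

For arbitrary grammars our space bound is still $n^{2-o(1)}$. The following reduction indicates why a method that handles all interval recurrences may be hard to improve.

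\begin{proposition}\label{prop:limit}
Let $f$ be a nondecreasing integer function, computable in $O(\log n)$ bits, with $1\le f(n)\le n$. Suppose that for every finite $V$, interval recurrences whose products and values $E[i,j]$ are given by an oracle can be solved in polynomial time and $O(n^2/f(n))$ bits. Then $s$-$t$ connectivity in $M$-vertex digraphs of in-degree and out-degree at most two can be decided in polynomial time and $O(M\log^2M/f(\lceil\sqrt M\rceil)^{1/3})$ bits.
\end{proposition}
\begin{proof}
Add isolated vertices so that $M=u^2$ for a power of two $u$. Number the vertices from $0$ to $M-1$, and call the high and low base-$u$ digits of a number its \emph{row} and \emph{column}. Put $D=\lceil f(u)^{1/3}\rceil$. The breadth-first search of~\cite{bbrs} stores only every $D$th level. It decides connectivity in polynomial time with $O((M/D)\log M)$ bits, given tests of the form $\operatorname{dist}(a,b)\le d$ for $d\le D$. It remains to implement such a test.

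\emph{Changing one digit at a time.} Classify each edge by its index among the edges leaving its tail and its index among the edges entering its head. This splits the edges into four partial injections. Add the identity as a fifth. Extend each to a permutation $\pi$ by pairing the unused arguments and values in increasing order.

We route $v$ to $\pi(v)$ by radix sorting. For $0\le e\le\log M$, let $z_e(v)$ be the rank of $v$, counted from zero, when the vertices are sorted by $(\pi(v)\bmod2^e,\,v)$. Then $z_0(v)=v$ and $z_{\log M}(v)=\pi(v)$, and these ranks are computable in logarithmic space by counting.

The order $z_{e+1}$ is the stable partition of the order $z_e$ by bit $e$ of $\pi(v)$. Vertices that share this bit and their row under $z_e$ receive consecutive ranks under $z_{e+1}$. There are at most $u$ of them, so their new columns are distinct. Thus the old row, the new column, and the bit together determine $v$. We can therefore pass from $z_e(v)$ to $z_{e+1}(v)$ by changing first the column and then the row, remembering only the bit in between.

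Concatenate $d$ such routings. At the start of each, allow any of the five injections whose domain contains the current vertex. We obtain a layered graph with layers $0,\ldots,2H$, where $H=d\log M$. A node consists of a row, a column, and a constant-size tag that records the injection and the bit. Arcs alternately keep the row and keep the column, and they can be tested in logarithmic space. The last layer is reachable at $b$ from $a$ in the first layer exactly when $\operatorname{dist}(a,b)\le d$.

\emph{The recurrence.} Arrange groups of $u$ positions in the order $X_H,\ldots,X_0,Y_0,\ldots,Y_H$. Represent the row--column pairs of layer $2e$ by $X_e\times Y_e$, and those of layer $2e+1$ by $X_e\times Y_{e+1}$. Every arc now extends an interval at exactly one end.

Let $V$ consist of the sets formed from the tags and one extra symbol $\star$, with union as addition. Put $\star$ in every $E[i,j]$, and add the starting tag to the entry representing $a$ in layer zero. Put a tag $g'$ in $P\circ_{itj}Q$ in either of two cases:
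\begin{itemize}
\item $\star\in Q$, and an arc leads from $(i,t,g)$ to $(i,j,g')$ for some $g\in P$;
\item $\star\in P$, and an arc leads from $(t,j,g)$ to $(i,j,g')$ for some $g\in Q$.
\end{itemize}
These products are additive in each argument. By induction on $j-i$, the tags in $T[i,j]$ are exactly those of the reachable nodes at $(i,j)$. Any one entry can be computed by restricting the recurrence to its interval and padding that interval with unused interior positions to length $n=\Theta(uD\log M)$. The assumed algorithm then uses
\[
O\bigl(u^2D^2\log^2M/f(u)\bigr)=O\bigl(M\log^2M/f(u)^{1/3}\bigr)
\]
bits, as required.
\end{proof}

In particular, $O(n^{2-\varepsilon})$ bits for all interval recurrences would give polynomial time and $O(M^{1-\varepsilon'})$ bits for connectivity in these digraphs, for some $\varepsilon'>0$. This is the bounded-degree case of a question of Wigderson~\cite{wigderson}. The proposition does not cover a fixed grammar, whose products cannot depend on positions. We leave open whether every context-free language can be recognized in polynomial time and $O(n^{2-\varepsilon})$ bits, and whether the exponent $3/2$ can be lowered for unambiguous grammars.

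\begin{thebibliography}{99}
\bibitem{bbrs} G. Barnes, J. F. Buss, W. L. Ruzzo, and B. Schieber. A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity. \emph{SIAM J. Comput.} 27(5), 1998.
\bibitem{bjlr} G. Buntrock, B. Jenner, K.-J. Lange, and P. Rossmanith. Unambiguity and fewness for logarithmic space. In \emph{Proc. FCT}, 1991.
\bibitem{cook} S. A. Cook. Deterministic CFL's are accepted simultaneously in polynomial time and log squared space. In \emph{Proc. STOC}, 1979.
\bibitem{earley} J. Earley. An efficient context-free parsing algorithm. \emph{Commun. ACM} 13(2), 1970.
\bibitem{lcs} M. Kiyomi, T. Horiyama, and Y. Otachi. Longest common subsequence in sublinear space. \emph{Inf. Process. Lett.} 168, 2021.
\bibitem{lis} M. Kiyomi, H. Ono, Y. Otachi, P. Schweitzer, and J. Tarui. Space-efficient algorithms for longest increasing subsequence. \emph{Theory Comput. Syst.} 64, 2020.
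\bibitem{knuth} D. E. Knuth. Optimum binary search trees. \emph{Acta Informatica} 1, 1971.
\bibitem{lsh} P. M. Lewis II, R. E. Stearns, and J. Hartmanis. Memory bounds for recognition of context-free and context-sensitive languages. In \emph{Proc. Symposium on Switching Circuit Theory and Logical Design}, 1965.
\bibitem{mk} N. Matsumoto and M. Kiyomi. Breaking the square-root space barrier for longest increasing subsequence. arXiv preprint, November 2026.
\bibitem{nussinov} R. Nussinov and A. B. Jacobson. Fast algorithm for predicting the secondary structure of single-stranded RNA. \emph{Proc. Natl. Acad. Sci. USA} 77(11), 1980.
\bibitem{ruzzo} W. L. Ruzzo. Tree-size bounded alternation. \emph{J. Comput. Syst. Sci.} 21(2), 1980.
\bibitem{song} Y. Song. Time and space efficient algorithms for RNA folding with the Four-Russians technique. arXiv:1503.05670, 2015.
\bibitem{valiant} L. G. Valiant. General context-free recognition in less than cubic time. \emph{J. Comput. Syst. Sci.} 10(2), 1975.
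\bibitem{vsbr} L. G. Valiant, S. Skyum, S. Berkowitz, and C. Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.} 12(4), 1983.
\bibitem{wigderson} A. Wigderson. The complexity of graph connectivity. In \emph{Proc. MFCS}, 1992.
\bibitem{younger} D. H. Younger. Recognition and parsing of context-free languages in time $n^3$. \emph{Information and Control} 10(2), 1967.
\end{thebibliography}
\end{document}
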